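\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{The inverse problem for minimal complements in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $C$ of a group $G$ is a minimal complement if there is a set $W$ such that $WC=G$ but $WC'\neq G$ for every proper subset $C'$ of $C$. Alon, Kravitz, and Larson proved that in an abelian group of order $n$, all non-empty sets of size up to about $n^{1/3}/(\log n)^{2/3}$ are minimal complements. We determine the correct exponent for every finite group, abelian or not: all non-empty sets of size at most $n^{1/2-o(1)}$ are minimal complements, and some non-empty set of size at most $n^{1/2+o(1)}$ is not. The main tool is a Kneser-type statement that produces exact symmetries in an arbitrary group.
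\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, written multiplicatively, and let $W\subseteq G$. A set $C\subseteq G$ is a \emph{complement} for $W$ if $WC=G$, and it is a \emph{minimal complement} for $W$ if none of its proper subsets is also a complement for $W$. We call $C$ a \emph{minimal complement in $G$} if it is a minimal complement for some $W$. For finite $G$, let $T(G)$ be the largest $T\le |G|$ such that all non-empty subsets of size at most $T$ are minimal complements in $G$. (Taking inverses shows that the convention $CW=G$ gives the same number.) This paper determines the exponent of $T(G)$ with no assumption on the structure of $G$.

\subsection{Background}

Minimal complements were introduced by Nathanson \cite{Nathanson}. The inverse problem of deciding which sets are minimal complements goes back to Kwon \cite{Kwon}, who treated finite sets of integers; see \cite{BL} for infinite ones. Alon, Kravitz, and Larson \cite{AKL} took up the problem in finite abelian groups. For such a group of order $n$, they proved that
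\begin{equation}\label{eq:AKL}
\frac{n^{1/3}}{2(\log_2 n)^{2/3}}\le T(G)\le n^{3/4+o(1)},
\end{equation}
and they conjectured that $T(G)$ is $\sqrt n$ up to logarithmic factors.

Biswas and Saha \cite{BS1,BS2} studied general groups. They pointed out that the proof of the lower bound in \eqref{eq:AKL} does not need commutativity. They also asked \cite[Question 2]{BS1} for the asymptotics of the least size of a non-empty set that is not a minimal complement, as $G$ ranges over the cyclic, abelian, nilpotent, supersolvable, solvable, or arbitrary groups of order $n$. To our knowledge, the exponent $1/3$ has remained the best known for general groups.

\subsection{Main results}

Our main theorem raises the exponent to $1/2$ in all finite groups.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is an $n_0$ such that the following holds: If $G$ is any group of order $n\ge n_0$, then every non-empty $C\subseteq G$ with $|C|\le n^{1/2-\eps}$ is a minimal complement in $G$.
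\end{theorem}

As in \cite{AKL}, we put $A=C^{-1}$ and look for a translate of each set $A\setminus\{a\}$ such that the union of these translates contains no translate of $A$. The translates in \cite{AKL} are sampled independently, and the following example shows why this stops at the exponent $1/3$. Let $A=H\cup gH$, where $H$ is a subgroup with $H\cap gHg^{-1}=\{1\}$. The translates of $A$ are the edges of a graph of degree about $|A|$ on $G/H$, and every translate of $A\setminus\{a\}$ contains a vertex of this graph. Among $|A|$ random vertices, a typical one has about $|A|^3/n$ neighbors. So we must make different translates share cosets of $H$, and we must be able to find the analogue of $H$ for a general set $A$.

In Section~\ref{sec:rigid}, we show that every finite subset of every group has a large ``rigid'' part. In Section~\ref{sec:small}, we extract a bounded sequence of rigid parts of $A$, forbid a random selection of their translates, and then sample translates of the sets $A\setminus\{a\}$ that contain nothing forbidden. These two sections are elementary and self-contained.

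In Section~\ref{sec:upper}, we show that no sequence of groups has a larger exponent. Only this part uses the classification of finite simple groups.

\begin{theorem}\label{thm:upper}
For every $\eps>0$, every group $G$ of sufficiently large order $n$ satisfies $T(G)\le n^{1/2+\eps}$.
\end{theorem}

Together, the two theorems give the exponent in the question of Biswas and Saha for each of their six classes.

\begin{cor}\label{cor:main}
We have $T(G)=|G|^{1/2+o(1)}$, uniformly over all finite groups $G$.
\end{cor}

\subsection{Open questions}

One step of our proof is a compactness argument, so we give no explicit rate for the $o(1)$ in Corollary~\ref{cor:main}. In particular, we do not reach the logarithmic precision of the conjecture in \cite{AKL}.

\begin{question}
Is $T(G)$ within logarithmic factors of $\sqrt{|G|}$ for all non-abelian groups? Is there even an absolute constant $c>0$ such that $T(G)\ge c\sqrt{|G|}$ for all finite groups?
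\end{question}

\section{Preliminaries}\label{sec:prelim}

All translates are left translates, and $\Stab(S)=\{g: gS=S\}$. A \emph{copy} of $S$ in $A$ is a set $gS$ that is contained in $A$. Logarithms are natural unless a base is shown.

Let $A=C^{-1}$. The representations $x=wc$ with $w\in W$ and $c\in C$ correspond to the points of $xA\cap W$. Thus $C$ is a minimal complement for $W$ if and only if $W$ meets every translate of $A$ and, for each $a\in A$, some $x$ satisfies $xA\cap W=\{xa\}$.

For example, let $C=H\setminus\{1\}$ for a non-trivial subgroup $H$. If $WC=G$, then $W$ has at least two points in each left coset of $H$, so each coset contains at most two uniquely represented elements. Hence
\begin{equation}\label{eq:subgroup}
H\setminus\{1\}\text{ is not a minimal complement if }|H|-1>2[G:H].
\end{equation}
This is a special case of \cite[Proposition 17]{AKL} and its extension in \cite{BS2}.

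Now let $A$ be a finite subset of an arbitrary group $\Gamma$. Random elements of $\Gamma$ always take finitely many values, and we write $\|s\|=\max_g\PP(s=g)$. We call a random element $s$ \emph{$\eta$-diffuse} if
\[
\PP(y\in sA)\le\eta\quad\text{for every }y\notin A.
\]
If $s,s'$ are independent and $s'$ is $\eta$-diffuse, then splitting according to whether $s^{-1}v\in A$ gives
\begin{equation}\label{eq:product}
\PP(v\in ss'A)\le \PP(v\in sA)+\eta\quad\text{for every }v\in\Gamma.
\end{equation}
In particular, the diffuseness parameters add under independent products. We also need two simple counting facts.

\begin{lemma}\label{lem:tests}
Let $S,J\subseteq\Gamma$ be finite sets with $|S|\le N$, where $N\ge1$, and let $0<\eta<1$. There is a set $Y\subseteq\Gamma\setminus A$ with $|Y|\le 1+\eta^{-1}\log N$ such that the set $S'=\{g\in S: gJ\cap Y=\emptyset\}$ has the following property: each $y\notin A$ lies in $gJ$ for at most $\eta|S'|$ elements $g\in S'$.
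\end{lemma}

\begin{proof}
Start with $Y=\emptyset$, and add a violating point $y$ to $Y$ for as long as there is one. Each addition multiplies $|S'|$ by less than $1-\eta$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose that $m$ subsets of a set of size at most $k$ each have size at least $bk$, and that their pairwise intersections have size at most $b^2k/2$. Then $m\le 2/b$.
\end{lemma}

\begin{proof}
Let $\Sigma\ge mbk$ be the sum of the sizes. The Cauchy--Schwarz inequality gives $\Sigma^2/k\le\Sigma+m^2b^2k/2\le \Sigma+\Sigma^2/(2k)$, so $\Sigma\le 2k$.
\end{proof}

\section{Every set has a rigid part}\label{sec:rigid}

We first show that a diffuse set with small product sets forces an exact symmetry. The conclusion is in the spirit of Kneser's theorem; see \cite{Sanders,Tao2} for other non-commutative statements of this type. The set $J$ below may be empty.

\begin{prop}\label{prop:kneser}
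Let $A,Z$ be finite non-empty subsets of a group, with $|Z^3Z^{-1}|\le K|Z|$. Suppose that a uniformly random element of $Z$ is $\eta$-diffuse, where $0<\eta\le 10^{-4}K^{-10}$. Then there are sets $J\subseteq A$ and $Z_1\subseteq Z\cap\Stab(J)$, with $|Z_1|\ge|Z|/3$, such that a uniformly random $\zeta\in Z_1$ satisfies
\[
\PP(v\in\zeta A)\le\sqrt\eta\quad\text{for every }v\notin J.
\]
\end{prop}

\begin{proof}
Write $M=|Z|$. For a finite set $X$ and $t>0$, let $\Omega(X,t)$ be the finite set of points that lie in $\sigma A$ for at least $tM$ elements $\sigma\in X$. We use the following observation three times.

\begin{itemize}
\item[$(*)$] Suppose that there are $m\ge 2\eta|X|/t$ elements $\tau$ with $v\in\tau A$, each of which has at least $tM$ representations $\tau=\sigma z$ with $\sigma\in X$ and $z\in Z$. Then $v\in\Omega(X,t/2)$.
\end{itemize}
Indeed, there are at least $tMm$ such representations in total, and each has $\sigma^{-1}v\in zA$. An element $\sigma$ with $v\notin\sigma A$ occurs in at most $\eta M$ of them, by diffuseness. These $\sigma$ account for at most half of $tMm$. Every other $\sigma$ occurs at most $m$ times, which proves $(*)$.

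Put $\theta=1/(4K^2)$, $\theta'=\theta^2/(12K)$, and $\lambda=8\eta K^3$. The hypothesis on $\eta$ gives $\lambda\le\theta'/2$ and $\eta\le\theta\theta'/8$. Call $X\subseteq Z$ \emph{sharp} if $|X|\ge\theta M$ and $\Omega(X,\lambda)=\Omega(X,\theta/2)$, and denote this common set by $J_X$. Since $\lambda>\eta$, we have $J_X\subseteq A$.

We claim that every $Z'\subseteq Z$ with $|Z'|\ge M/2$ has a sharp subset. Some element $g$ equals $\sigma zz'\sigma^{-1}$ for at least $M^2/(2K)$ triples $(\sigma,z,z')\in Z'\times Z\times Z$. For each such triple, join $\sigma\in Z'$ to $\tau=\sigma z\in Z^2$, and note that $g\sigma=\tau z'$. Distinct triples give distinct edges. This bipartite graph has at most $2KM$ vertices, so it has a non-empty subgraph of minimum degree at least $\theta M$, say with parts $X\subseteq Z'$ and $X'\subseteq Z^2$. Each element of $X'$ has at least $\theta M$ representations in $X\cdot Z$, and each element of $gX$ has at least $\theta M$ representations in $X'\cdot Z$. As $\lambda=2\eta K/\theta$, two applications of $(*)$ give
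\[
g\,\Omega(X,\lambda)\subseteq\Omega(X',\theta/2)\subseteq\Omega(X',\lambda)\subseteq\Omega(X,\theta/2)\subseteq\Omega(X,\lambda).
\]
The first and last sets have the same size, so all of these inclusions are equalities. Hence $X$ is sharp.

Next, let $X_1,X_2$ be sharp. Call an element of $Z^2$ \emph{rare} if it has fewer than $\theta'M$ representations in $X_2\cdot Z$. At most $K\theta'M^2$ pairs $(g,\tau)\in X_2\times X_1$ have a rare product. So all but at most $\theta M/3\le |X_2|/3$ elements $g\in X_2$ lie in at most $\theta M/4$ of these pairs. For such a $g$ and any $v\in J_{X_1}$, at least $\theta M/4$ non-rare elements $g\tau$ satisfy $gv\in g\tau A$. Then $(*)$ gives $gv\in\Omega(X_2,\theta'/2)\subseteq J_{X_2}$. Thus
\[
gJ_{X_1}\subseteq J_{X_2}\quad\text{for at least two thirds of the }g\in X_2.
\]
The case $X_1=X_2$ shows that at least two thirds of $X_2$ stabilizes $J_{X_2}$. Some $g$ has both properties, so $J_{X_1}\subseteq J_{X_2}$. By symmetry, all sharp sets give the same set $J$.

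Finally, cover at least half of $Z$ by disjoint sharp sets, of which there are at most $1/\theta$. Let $Z_1$ consist of the covered elements that stabilize $J$. Then $|Z_1|\ge M/3$, and for $v\notin J$ we have $\PP(v\in\zeta A)\le 3\lambda/\theta=96\eta K^5\le\sqrt\eta$.
\end{proof}

The next proposition gives the rigid part $J$ of $A$. A translate of $J$ that overlaps $A$ substantially, as measured on a subset $B$, either lies entirely in $A$ or contains one of a few test points outside $A$.

\begin{prop}\label{prop:rigid}
For all $\delta,\gamma>0$ there is a $D$ such that the following holds: Let $n\ge D$, and let $A$ be a subset of a group $\Gamma$ with $1\le k=|A|\le n$. Then there are sets $B\subseteq J\subseteq A$ and $Y\subseteq\Gamma\setminus A$, with $|B|\ge k/D$ and $|Y|\le n^\delta$, such that every $g\in\Gamma$ with
\[
|gB\cap A|\ge\gamma|B|^2/k\quad\text{and}\quad gJ\cap Y=\emptyset
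\]
satisfies $gJ\subseteq A$.
\end{prop}

\begin{proof}
Suppose not, and take a counterexample $(\Gamma,A,n)$ for each $D=1,2,\dots$. All objects below depend on $D$, except those called constants. We take limits along a fixed non-principal ultrafilter, and assertions are meant to hold for a set of $D$ in that ultrafilter. It suffices to find $B,J,Y$ as in the statement with $|B|/k$ at least a positive constant.

Put $\eta=n^{-\delta/2}$ and $\kappa=\delta/300$. For a constant $\alpha\ge0$, call a random element $s$ \emph{$\alpha$-wide} if it is $\eta n^{o(1)}$-diffuse and $\|s\|\le n^{-\alpha+o(1)}$. An equal mixture of two $\alpha$-wide elements is $\alpha$-wide. By \eqref{eq:product}, so is a product of boundedly many independent ones.

\smallskip
\emph{Step 1: the critical width.} Define the \emph{coverage} of $s$ to be
\[
\sup_{t>0}\ \lim\ \frac1k\bigl|\{u\in A:\PP(su\in A)\ge t\}\bigr|.
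\]
Let $f(\alpha)$ be the supremum of the coverages of $\alpha$-wide elements, or $0$ if there are none. The identity shows that $f(0)=1$. Also $f(\alpha)=0$ for $\alpha>1$, since $\PP(su\in A)\le k\|s\|$. So there are constants $\alpha\ge0$ and $\beta>0$ with $f(\alpha)=1$ and $f(\alpha+\kappa)=1-\beta$.

Choose an $\alpha$-wide $\tau_0$ and a constant $t_0\in(0,1]$ such that $\PP(\tau_0u\in A)\ge t_0$ for all but at most $\beta k/3$ points $u\in A$. Put $b=t_0\beta/8$. Then choose an $\alpha$-wide $s$ and a constant $t\in(0,1]$ such that $\PP(su\in A)\ge t$ for all but at most $bk/2$ points $u\in A$. Define the constants
\[
q=\lfloor 2/b\rfloor,\qquad p=\frac{b(tb/5)^q}{2(q+1)^3},\qquad \beta_1=\frac{pb}{3},\qquad \xi=\frac18\min\{tb,\ b^2,\ \gamma\beta_1^3\}.
\]

There is a set $B_0\subseteq A$ with $|B_0|\ge(\beta-o(1))k$ such that
\begin{equation}\label{eq:critical}
\EE|\sigma B_0\cap A|\le(\xi+o(1))k\quad\text{for every $(\alpha+\kappa)$-wide }\sigma.
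\end{equation}
If $\beta=1$, take $B_0=A$. Otherwise, choose an $(\alpha+\kappa)$-wide $\sigma_0$ and a constant $t'>0$ for which $\{u\in A:\PP(\sigma_0u\in A)\ge t'\}$ has limiting density at least $1-\beta-\xi$, and let $B_0$ be the rest of $A$. The mixture of $\sigma$ and $\sigma_0$ has coverage at most $1-\beta$. So for each constant $t''>0$, at most $(\xi+o(1))k$ points $u\in B_0$ have $\PP(\sigma u\in A)\ge t''$. This gives \eqref{eq:critical}.

\smallskip
\emph{Step 2: a random walk.} For $\tau\in\Gamma$, write $E(\tau)=\tau B_0\cap A$. We have $\EE|E(\tau_0)|\ge4bk$, so $|E(\tau_0)|\ge2bk$ with probability at least $2b$. For $1\le i\le q+1$, let $\tau_i=s_i\tau_{i-1}$, where the $s_i$ are copies of $s$ and all of $\tau_0,s,s_1,s_2,\dots$ are independent. Choose $\eta_1=\eta n^{o(1)}$ so that every $\tau_i$ is $(\eta_1/\log^2n)$-diffuse.

Let $\cP=\{\tau:|E(\tau)|\ge2\xi k\}$, a subset of $AA^{-1}$. Apply Lemma~\ref{lem:tests} with $S=\cP$, $J=A$, and parameter $\eta_1$, and call the resulting subset $\cP'$. There are $O(\eta_1^{-1}\log n)$ test points, so $\PP(\tau_i\in\cP\setminus\cP')=o(1)$. A uniformly random element of $\cP'$ is $\eta_1$-diffuse, so \eqref{eq:critical} forces $|\cP'|\le n^{\alpha+\kappa}$.

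Fix $v\in A$ and a value of $s$ with $sv\notin A$. If $v\in E(\tau_i)$ and $s\tau_i\in\cP'$, then $s\tau_i$ is one of the at most $\eta_1|\cP'|$ elements $\tau\in\cP'$ with $sv\in\tau A$. Summing over $v$ gives
\[
\EE\Bigl[\mathbf 1_{s\tau_i\in\cP'}\,|sE(\tau_i)\setminus A|\Bigr]\le k\,\eta_1|\cP'|\,\|\tau_i\|=o(k).
\]
For $\omega>0$, put
\[
\Sigma(\tau)=\{g: g\tau\in\cP'\text{ and }|gE(\tau)\setminus A|\le\omega k\},
\]
and call $\tau$ \emph{typical} if $\PP(s\tau\in\cP\text{ and }s\notin\Sigma(\tau))\le\omega$. By Markov's inequality, we can choose $\omega=o(1)$ so that $\tau_0,\dots,\tau_q$ are all typical with probability $1-o(1)$.

Let $\cX$ be the set of typical $\tau$ with $|E(\tau)|\ge bk$. Note that $gE(\tau)\cap A\subseteq E(g\tau)$ for all $g$. For $\tau\in\cX$, the choice of $s$ gives $\EE|E(s\tau)|\ge tbk/2$. Hence $\PP(s\tau\in\cP)\ge tb/4$ and $\PP(s\in\Sigma(\tau))\ge tb/5$. Moreover, $|E(g\tau)|\ge|E(\tau)|-\omega k$ for $g\in\Sigma(\tau)$. It follows that
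\begin{equation}\label{eq:walk}
\PP(\tau_0,\dots,\tau_q\in\cX)\ge 2b(tb/5)^q-o(1)\ge b(tb/5)^q.
\end{equation}

\smallskip
\emph{Step 3: a set with small product sets.} Choose a maximal family of elements $\tau^*\in\cX$ whose sets $E(\tau^*)$ have pairwise intersections of size at most $b^2k/2$. It has at most $q$ members, by Lemma~\ref{lem:overlap}. Assign each $\tau\in\cX$ to a member $\tau^*$ with $|E(\tau)\cap E(\tau^*)|>b^2k/2$. This splits $\cX$ into at most $q$ classes.

If $\tau$ is assigned to $\tau^*$, then $g\tau\in\cP$ for every $g\in\Sigma(\tau^*)$. So for $\tau,\tau'$ in the same class $X$, typicality gives $\PP(s\tau,s\tau'\in\cP')\ge tb/5-2\omega$. Thus $\tau^{-1}\tau'=(s\tau)^{-1}(s\tau')$ has at least $n^{\alpha-o(1)}$ representations in $(\cP')^{-1}\cdot\cP'$, and
\begin{equation}\label{eq:class}
|X|\le|X^{-1}X|\le n^{\alpha+2\kappa+o(1)}.
\end{equation}

By \eqref{eq:walk} and the pigeonhole principle, there are indices $i<l\le q$ and a class $X$ with $\PP(\tau_i,\tau_l\in X)\ge2p$. The element $\sigma=s_l\cdots s_{i+1}$ is $\alpha$-wide and independent of $\tau_i$. With probability at least $p$, it lies in
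\[
Z_0=\{z:\PP(\tau_i\in X\text{ and }z\tau_i\in X)\ge p\}.
\]
We have $|Z_0|\le|X|^2\le n^4$. So dyadic pigeonholing gives a set $Z\subseteq Z_0$ with $\PP(\sigma\in Z)=\Omega(1/\log n)$ on which $\PP(\sigma=z)$ varies by a factor of at most $2$. A uniformly random element of $Z$ is therefore $\alpha$-wide.

We now count paths, as in proofs of the Balog--Szemer\'edi--Gowers theorem (see \cite{Tao1}). Each element of $Z\cup Z^{-1}$ has at least $n^{\alpha-o(1)}$ representations in $X\cdot X^{-1}$. Hence each element of $Z^3Z^{-1}$ has at least $n^{4\alpha-o(1)}$ representations $xw_1w_2w_3(x')^{-1}$ with $x,x'\in X$ and $w_1,w_2,w_3\in X^{-1}X$. By \eqref{eq:class},
\[
|Z^3Z^{-1}|\le n^{\alpha+10\kappa+o(1)}\le n^{11\kappa}|Z|.
\]

\smallskip
\emph{Step 4: the sets $J$, $B$, and $Y$.} Since $110\kappa<\delta/2$, Proposition~\ref{prop:kneser} applies to $Z$ with diffuseness parameter $\eta n^{o(1)}$. Let $J,Z_1$ be the sets it gives. Let $\zeta,\zeta'$ be new independent uniformly random elements of $Z_1$, which are $\alpha$-wide, and put $\pi=\zeta\zeta'\tau_i$. Then
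\begin{equation}\label{eq:project}
\PP(v\in\pi A)\le\eta n^{o(1)}\quad\text{for every }v\notin J.
\end{equation}
Indeed, $v_1=\zeta^{-1}v$ is also outside $J$, so $v_1$ and $v_2=(\zeta')^{-1}v_1$ both lie in $A$ with probability at most $\eta n^{o(1)}$. If they do not both lie in $A$ but $v\in\pi A$, then the sequence $v_1,v_2,\tau_i^{-1}v_2$ enters $A$ from outside. By diffuseness, this also has probability at most $\eta n^{o(1)}$.

Since $Z_1\subseteq Z_0$, we have $\EE|\zeta\tau_iB_0\cap A|\ge pbk$. By Proposition~\ref{prop:kneser} and \eqref{eq:product}, the points of $A\setminus J$ contribute $o(k)$ to this expectation. As $Z_1$ stabilizes $J$,
\[
\EE|\pi B_0\cap J|=\EE|\zeta\tau_iB_0\cap J|\ge2\beta_1k.
\]
So $B=\{v\in J:\PP(v\in\pi B_0)\ge\beta_1\}$ has size at least $\beta_1k$.

Apply Lemma~\ref{lem:tests} with parameter $\eta$ to this $J$ and to
\[
S=\{g:|gB\cap A|\ge\gamma\beta_1^2k\text{ and }gJ\not\subseteq A\}\subseteq AA^{-1}.
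\]
We obtain $Y$ with $|Y|\le n^\delta$, and it remains to show that $S'$ is empty. If it is not, let $g$ be a uniformly random element of $S'$, independent of everything else. For $y\notin A$ we have $\PP(g^{-1}y\in J)\le\eta$, so $g\pi$ is $\eta n^{o(1)}$-diffuse by \eqref{eq:project}. The set $gJ$ depends only on the coset $g\Stab(J)$ and always has a point outside $A$, so $g$ lies in any given left coset of $\Stab(J)$ with probability at most $\eta$. Hence $\|g\pi\|\le\|g\zeta\|\le\eta/|Z_1|$, and $g\pi$ is $(\alpha+\kappa)$-wide. But the definitions of $B$ and $S$ give $\EE|g\pi B_0\cap A|\ge\gamma\beta_1^3k$, contrary to \eqref{eq:critical}.
\end{proof}

We will need a version for several sets at once, in which the rigid part also has few copies.

\begin{cor}\label{cor:rigid}
For all $\delta>0$ and positive integers $c,r$ there is a $D$ such that the following holds: Let $n\ge D$, and let $P_1,\dots,P_c$ be subsets of a group $H$ with $1\le k=\sum_j|P_j|\le n$. Then there are sets $B\subseteq J\subseteq H$ and $Y_j\subseteq H\setminus P_j$, with $|B|\ge k/D$ and $|Y_j|\le2n^\delta$, such that
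\begin{enumerate}
\item[(i)] if $h\in H$ satisfies $|hB\cap P_j|\ge|B|/r$ and $hJ\cap Y_j=\emptyset$, then $hJ\subseteq P_j$;
\item[(ii)] the total number of copies of $J$ in $P_1,\dots,P_c$ is at least $1$ and at most $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Gamma$ be the free product of $H$ with a free group on $t_1,\dots,t_c$. Apply Proposition~\ref{prop:rigid} to $\bigcup_jt_jP_j$ with $\gamma=1/(2rc^2)$ to obtain $B',J',Y'$. Choose $i$ so that $B=H\cap t_i^{-1}B'$ has size at least $|B'|/c$, and put $J=H\cap t_i^{-1}J'\subseteq P_i$ and $Y_j=H\cap t_j^{-1}Y'$.

The cosets $t_jht_i^{-1}t_lH$ with $l\ne i$ are distinct for distinct triples $(j,h,l)$. So $t_jht_i^{-1}(J'\setminus t_iH)$ meets $Y'$ for at most $|Y'|$ pairs $(j,h)$. For each such pair with $hJ\not\subseteq P_j$, add a point of $hJ\setminus P_j$ to $Y_j$. Write $\phi=|B|^2/(2rk)$. Using Proposition~\ref{prop:rigid} with $g=t_jht_i^{-1}$ for the remaining pairs, we find that for all $(j,h)$,
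\begin{equation}\label{eq:several}
|hB\cap P_j|\ge\phi\ \text{ and }\ hJ\cap Y_j=\emptyset\quad\Longrightarrow\quad hJ\subseteq P_j.
\end{equation}

Consider the graph on the pairs $(j,h)$ with $hJ\subseteq P_j$ in which $(j,h)$ and $(j,h')$ are adjacent when $|hB\cap h'B|\ge\phi$. By Lemma~\ref{lem:overlap}, it has at most $2ck/|B|$ components. For each component, form the union of the corresponding sets $hJ$. Let $J^*$ be a largest such union, and let $B^*=h_0B$ for a vertex $(j_0,h_0)$ of its component.

Suppose that $|gB^*\cap P_j|\ge|B|/r$ and $gJ^*\cap Y_j=\emptyset$. Then \eqref{eq:several} gives $gh_0J\subseteq P_j$. It also shows that the property $ghJ\subseteq P_j$ passes from each vertex of the component to its neighbors. Hence $gJ^*\subseteq P_j$. Finally, every copy of $J^*$ in some $P_j$ lies within the union associated with one component, and equals that union by maximality. So $B^*$ and $J^*$ satisfy (i) and (ii) for a suitable $D$.
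\end{proof}

\section{Sets below the square root are minimal complements}\label{sec:small}

Theorem~\ref{thm:lower} is a consequence of the following quantitative version. The example $C=H\setminus\{1\}$ shows that its count is optimal up to a factor $O(n^\eps)$.

\begin{theorem}\label{thm:precise}
Let $\eps>0$, let $G$ be a group of sufficiently large order $n$, and let $C\subseteq G$ have size $k$, where $1\le k\le n^{1/2-\eps}$. Then there is a set $W$ with $WC=G$ such that, for every $c\in C$, the set $W(C\setminus\{c\})$ misses at least $\lfloor n^{1-\eps}/(2k^2)\rfloor$ elements of $G$.
\end{theorem}

Throughout this section, $A=C^{-1}$, $\delta=\eps/2$, and $r=\lceil2/\eps\rceil$. Implied constants and $o(1)$ terms depend only on $\eps$. For $S\subseteq G$, let
\[
d(S)=|\{s\in G:sS\subseteq A\}|=|\{x\in G:S\subseteq xA\}|.
\]

We will construct non-empty sets $J_1,\dots,J_t$ and numbers $p_1,\dots,p_t\in(0,1]$. A \emph{core of level $i$} is a translate of $J_i$, regarded as a set labeled by $i$, and its \emph{weight} is $p_i$. Let $\rho_i(S)$ be the product of the weights of the cores of level at most $i$ that lie in $S$. For $y\notin T$, define the \emph{load}
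\[
\ell_i(T,y)=\frac{d(T\cup\{y\})}{k\,\rho_i(T)}.
\]
Note that $\ell_0\le1$. Later, each core will be allowed with probability equal to its weight. A bound on the loads will then ensure that the allowed cores do not concentrate our random translates on any other point.

\begin{prop}\label{prop:cores}
There are $t=O(1)$, sets $J_i$ and weights $p_i$ for $1\le i\le t$, and sets $T_i,B_i\subseteq J_i$ and $Y_i\subseteq G\setminus A$ with $B_i\neq\emptyset$, such that $J_t$ is a translate of $A$ and the following hold for each $i$.
\begin{enumerate}
\item[(a)] The set $J_i$ has at least one and at most $O(1)$ copies in $A$, and $|Y_i|\le n^{\delta+o(1)}$.
\item[(b)] We have $\ell_i(T,y)\le(\log n)^i$ for all $T\subseteq G$ and $y\notin T$.
\item[(c)] If $sT_i\subseteq A$, $|sB_i\cap A|\ge|B_i|/r$, and $sJ_i\cap Y_i=\emptyset$, then $sJ_i\subseteq A$.
\item[(d)] Let $\mathcal S_i$ be the family of sets $sT_i\not\subseteq A$ with $|sB_i\cap A|\ge|B_i|/r$. Then
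\[
\sum_{S\in\mathcal S_i}\frac{\rho_{i-1}(S)}{\rho_{i-1}(S\cap A)}=o(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the levels below $i$ have been constructed, and that the maximum of $\ell_{i-1}$ is exactly $(\log n)^{i-1}$. This holds for $i=1$. For now, ``core'' means a core of level less than $i$. Implied constants may depend on $i$, which we bound at the end.

\smallskip
\emph{Step 1: choosing $T_i$.} Let $m(T)$ be the number of cores in $T$. Among all unions of cores $T\subseteq A$ (including the empty union) and all $y\in A\setminus T$, choose a pair that maximizes $\ell_{i-1}(T,y)/(\log\log n)^{m(T)}$. Put $T_i=T$. Every union of cores $T'\subsetneq T$ satisfies
\begin{equation}\label{eq:gap}
\ell_{i-1}(T',y)\le \ell_{i-1}(T,y)/\log\log n.
\end{equation}
By translation invariance, the maximum of $\ell_{i-1}$ is attained at one of the pairs under consideration. Since $m(A)=O(1)$, it follows for $i>1$ that $\ell_{i-1}(T,y)>(\log n)^{i-2}\ge\ell_{i-2}(T,y)$. So for $i>1$, the set $T$ contains a translate of $J_{i-1}$.

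\smallskip
\emph{Step 2: adding a rigid part.} Let $H=\Stab(T)$, and let $g_1T,\dots,g_cT$ be the copies of $T$ in $A$. Each is a union of cores, so $c=O(1)$. The sets $P_j=\{h\in H:g_jhy\in A\}$ have total size $d(T\cup\{y\})$. Apply Corollary~\ref{cor:rigid} to them to obtain $B$, $J$, and $Y'_1,\dots,Y'_c$, and put
\[
B_i=By,\qquad J_i=T\cup Jy,\qquad Y_i=\bigcup_jg_jY'_jy.
\]
The elements $s$ with $sT\subseteq A$ are those of the form $g_jh$ with $h\in H$, so (a) and (c) follow from the corollary. Also $J_i\supsetneq T$, because $Hy$ is disjoint from $T$.

For (d), write $\rho=\rho_{i-1}$. Since $B_i\subseteq Hy$, each $S\in\mathcal S_i$ equals $sT$ for at least $|B|/r$ elements $s$ with $sy\in A$. For such an $s$, let $T'\subsetneq T$ be the union of the cores in $T\cap s^{-1}A$. Then $\rho(S\cap A)=\rho(T')$, and a given $T'$ arises from at most $d(T'\cup\{y\})$ elements $s$. There are $O(1)$ possibilities for $T'$, so by \eqref{eq:gap} the sum in (d) is at most
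\[
\frac{r}{|B|}\sum_{T'}d(T'\cup\{y\})\frac{\rho(T)}{\rho(T')}=O\left(\frac{d(T\cup\{y\})}{|B|\log\log n}\right)=o(1).
\]

\smallskip
\emph{Step 3: enlarging $J_i$.} Call $J'\supsetneq J_i$ a \emph{cheap extension} if $d(J')>0$ and there is a set $Y'\subseteq G\setminus A$ with $|Y'|\le n^\delta$ such that every $s$ with $sJ_i\subseteq A$ satisfies $sJ'\subseteq A$ or $sJ'\cap Y'\ne\emptyset$. For as long as a cheap extension exists, replace $J_i$ by a largest one and add the corresponding $Y'$ to $Y_i$. This preserves (c) and (d). We check that it preserves (a).

Suppose that $sJ',shJ'\subseteq A$ with $h\in\Stab(J_i)$. Then $J'\cup hJ'$ is a cheap extension with the same $Y'$, so $hJ'=J'$ by maximality. Thus, among the $s$ with $sJ'\subseteq A$, the set $sJ_i$ determines $sJ'$. In particular, the number of copies never exceeds its initial value $c_0=O(1)$.

After the first replacement, maximality also ensures that adding any point to $J_i$ decreases $d(J_i)$. The set $\{s:sJ_i\subseteq A\}$ is a union of at most $c_0$ left cosets of $\Stab(J_i)$. By the previous paragraph, each of them meets $\{s:sJ'\subseteq A\}$ in at most one coset of $\Stab(J_i)\cap\Stab(J')$. So in every later replacement some coset loses at least half of its elements, and $d(J')\le(1-1/(2c_0))d(J_i)$. There are therefore $O(\log n)$ replacements, and (a) still holds.

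\smallskip
\emph{Step 4: choosing $p_i$.} If $J_i$ is a translate of $A$, put $p_i=1$ and $t=i$, and stop. Otherwise, some copy of $J_i$ is a proper subset of $A$. The maximum of $\ell_i$ is then a continuous function of $p_i$ that equals $(\log n)^{i-1}$ at $p_i=1$ and tends to infinity as $p_i\to0$. Choose $p_i$ so that this maximum is $(\log n)^i$.

\smallskip
It remains to bound the number of levels. For $i>1$, some translate $J'$ of $J_i$ properly contains $J_{i-1}$. Let $H_0=\Stab(J_{i-1})\cap\Stab(J')$. The set $\{s:sJ_{i-1}\subseteq A\}$ consists of $d(J_{i-1})/|H_0|$ left cosets of $H_0$, and $sJ'$ is constant on each of them. There are more than $n^\delta$ such cosets, since otherwise one test point per coset would make $J'$ a cheap extension of $J_{i-1}$. On the other hand, the pair $(sJ_{i-1},sJ')$ determines $sH_0$, so (a) gives $d(J')=O(|H_0|)$. Hence $d(J_i)=O(n^{-\delta}d(J_{i-1}))$. Since $1\le d(J_i)\le n$, the construction stops after at most $1/\delta+2$ levels when $n$ is large.
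\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take the cores given by Proposition~\ref{prop:cores}. Write $\rho=\rho_t$, $K=(\log n)^t$, and $M=n^{1-\eps}/k\ge n^\eps k$. Split $A$ into $O(1)$ \emph{cells} by putting two points in the same cell if they lie in the same cores contained in $A$. A \emph{candidate} is a pair $(x,Q)$, where $x\in G$ and $Q$ is a cell. Its \emph{translate} is $xA$, and its \emph{support} is $x(A\setminus Q)$.

Declare each core \emph{allowed} with probability equal to its weight. For each candidate $(x,Q)$, toss a coin with success probability $M/(n\rho(A\setminus Q))$. This is at most $1$, because (b) gives $\rho(A\setminus Q)\ge1/(Kk)$. All of these choices are independent. A candidate is \emph{chosen} if its coin succeeds and all cores in its support are allowed. Each candidate is thus chosen with probability $M/n$.

Condition on the event that $O(1)$ given candidates are chosen. A further candidate $(x,Q)$ is then chosen with probability at most $M/(n\rho(T))$, where $T$ is the union of the cores that lie both in its support and in the support of a given candidate. There are $O(1)$ possibilities for $T$. We obtain two estimates for the conditional distribution.
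\begin{enumerate}
\item[(E1)] If $y$ lies outside the given supports, then the expected number of further chosen candidates whose translates contain $y$ is $O(KkM/n)=n^{-\eps+o(1)}$. Indeed, for each $T$ at most $d(T\cup\{y\})\le Kk\rho(T)$ elements $x$ are relevant.
\item[(E2)] The expected number of further chosen candidates with a given cell $Q$ is at most $(1+o(1))M$. Indeed, each non-empty $T$ arises from at most $k$ elements $x$, and then $\rho(T)\ge\rho(A\setminus Q)$. So it contributes at most $Kk^2M/n=o(M)$.
\end{enumerate}
We claim that each of the following four properties holds with probability $1-o(1)$.

\smallskip
\emph{(P1) Each cell occurs in at least $0.9M$ chosen candidates.} The expected number is $M$, and the variance is $o(M^2)$ by (E2).

\smallskip
\emph{(P2) For all $i$ and $z\in G$, if the translates of some chosen candidates cover $zB_i$, then one of them contains at least $|B_i|/r$ points of $zB_i$.} Fix an ordering of $zB_i$. If the property fails for $zB_i$, then there is a sequence of $r$ chosen candidates, each of whose translates contains the first point of $zB_i$ missed by the previous translates. By (E1), the expected number of such sequences is at most $n^{-\eps r+o(1)}\le n^{-2+o(1)}$. Now sum over $i$ and $z$.

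\smallskip
Call a chosen candidate $(x,Q)$ \emph{bad} if, for some $i$, the translate of another chosen candidate meets $xY_i$, or there is an $S\in\mathcal S_i$ such that all cores of level less than $i$ in $xS$ are allowed.

\emph{(P3) At most $M/10$ chosen candidates are bad.} Condition on $(x,Q)$ being chosen. By (a) and (E1), the first possibility has probability at most $n^{\delta-\eps+o(1)}$. The conditioning does not affect cores that are not contained in $xA$, so the second possibility has probability $o(1)$ by (d). The expected number of bad candidates is therefore $o(M)$.

\smallskip
For $a\in Q$, call a chosen candidate $(x,Q)$ \emph{blocked at $a$} if $xa$ lies in the translate of another chosen candidate.

\emph{(P4) For every $a\in A$, at most $M/4$ candidates are blocked at $a$.} Fix $a$. Count the sequences of $r$ pairs, each consisting of a blocked candidate $(x,Q)$ and a candidate that blocks it, such that each point $xa$ lies outside the translates of all earlier pairs. The $2r$ candidates in such a sequence are distinct. The point $xa$ also lies outside the support of $(x,Q)$, so (E1) and (E2) bound the expected number of sequences by $(Mn^{-\eps+o(1)})^r$. If the property fails for $a$, then there are at least $(M/4-2rk)^r\ge(M/5)^r$ sequences. This has probability at most $n^{-2+o(1)}$, and we can sum over $a$.

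\smallskip
Fix an outcome with all four properties. For each $a\in A$, at least $M/2$ chosen candidates have the cell containing $a$ and are neither bad nor blocked at $a$. So we can greedily \emph{assign} $\lfloor M/(2k)\rfloor$ such candidates to each $a$ without using any candidate twice. Let $F$ be the union of the sets $x(A\setminus\{a\})$ over all $a$ and all $(x,Q)$ assigned to $a$. Since these candidates are not blocked at $a$, we have
\begin{equation}\label{eq:hole}
xA\setminus F=\{xa\}\quad\text{whenever $(x,Q)$ is assigned to $a$.}
\end{equation}

We show by induction on $i$ that every core $zJ_i\subseteq F$ lies in the support of a chosen candidate, and hence is allowed. By (P2), some candidate $(x,Q)$, assigned to some $a$, satisfies $|sB_i\cap A|\ge|B_i|/r$, where $s=x^{-1}z$. By induction, all cores of level less than $i$ in $xsT_i$ are allowed. As $(x,Q)$ is not bad, this forces $sT_i\subseteq A$. For the same reason $xY_i$ is disjoint from $F$, so $sJ_i\cap Y_i=\emptyset$. Now (c) gives $sJ_i\subseteq A$. By \eqref{eq:hole}, this core does not contain $a$, so it is disjoint from the cell $Q$. Therefore $zJ_i\subseteq x(A\setminus Q)$, which completes the induction.

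A support has fewer than $k$ points, so the case $i=t$ shows that $F$ contains no translate of $A$. Hence $W=G\setminus F$ satisfies $WC=G$. For $c=a^{-1}$, equation \eqref{eq:hole} shows that $W(C\setminus\{c\})$ misses every $x$ for which $(x,Q)$ is assigned to $a$.
\end{proof}

\section{No group has a larger exponent}\label{sec:upper}

If $G$ has a subgroup of order slightly above $\sqrt n$, then Theorem~\ref{thm:upper} follows from \eqref{eq:subgroup}. Otherwise we use a random subset of a progression of cosets. The first lemma ensures that one of these two structures is available.

We use the classification of finite simple groups together with standard facts about the groups of Lie type (see \cite{Carter}). A simple classical group of rank $m$ over $\mathbb F_q$ has order $q^{\Omega(m^2)}$ and acts faithfully on $q^{O(m)}$ projective points. In a simple group $S$ of Lie type in characteristic $p$, the normalizer of a Sylow $p$-subgroup is a Borel subgroup, which is solvable. By the order formulas, if the rank is bounded and $|S|$ is large, then this subgroup has order at least $|S|^{1/2+c}$, where $c>0$ depends only on the bound on the rank.

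\begin{lemma}\label{lem:chain}
For every $\eps>0$ there is a $c>0$ such that every group of sufficiently large order $n$ has a chain of subgroups $\{1\}=L_0<L_1<\dots<L_m$ with $|L_m|\ge n^{1/2+c}$ in which, for each $i$, either $[L_i:L_{i-1}]\le n^\eps$ or $L_{i-1}$ is normal in $L_i$ with cyclic quotient.
\end{lemma}

\begin{proof}
Fix $n$, and call a group \emph{good} if it is the last term of a chain whose steps are of these two kinds. Solvable groups are good, as are extensions of good groups by good groups. Chains of point stabilizers show that groups acting faithfully on at most $n^\eps$ points are good. By the classification, a simple group $S$ of order at most $n$ that is not good is therefore of Lie type and has rank $O_\eps(1)$. Its order exceeds $n^\eps$, so its Borel subgroups have order at least $|S|^{1/2+c}$ for some $c=c(\eps)\in(0,1/2]$.

We show by induction that every group $G'$ of order at most $n$ has a good subgroup of order at least $|G'|^{1/2+c}$. Let $N$ be a minimal normal subgroup of $G'$, and let $L$ be the good subgroup of $G'/N$ given by induction. If $N$ is good, take the preimage of $L$. Otherwise $N\cong S^e$ with $S$ as above, of characteristic $p$. Let $G''$ be the normalizer in $G'$ of a Sylow $p$-subgroup of $N$. The Frattini argument shows that $G''$ maps onto $G'/N$. The kernel is a product of $e$ Borel subgroups, so the preimage of $L$ in $G''$ is good and large enough.
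\end{proof}

\begin{prop}\label{prop:slab}
Let $G$ be a group of sufficiently large order $n$, and let $N\trianglelefteq L\le G$. Suppose that $L/N$ is cyclic of order at least $10m$, where $m$ is an integer with $h=m|N|\ge\sqrt n\log^4n$. Then some non-empty subset of $G$ of size at most $3h$ is not a minimal complement.
\end{prop}

\begin{proof}
Identify $L/N$ with $\mathbb Z/q\mathbb Z$. Call the image of an element of $L$ its \emph{height}, and call the preimage of an interval a \emph{slab}. Let $P$ be the slab of heights $0,\dots,2m$. Form $A\subseteq P$ by including each point independently with probability $1/2$. Put $w=\lceil2\log_2n\rceil$, $u=\lceil\log^4n\rceil$, and $D=4w^2u$.

We claim that with probability $1-o(1)$ we have $|A|\ge h/2$ and the following two statements hold, for every slab $I$ and every set $V\subseteq\bigcap_{x\in I}xP$ with $|V|\le2w$.
\begin{enumerate}
\item[(i)] If $|V|=w$, then fewer than $D$ elements $x\in I$ satisfy $|xA\cap V|\le1$.
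\item[(ii)] If $xA$ meets $V$ for all $x\in I$, then fewer than $D$ elements $x\in I$ satisfy $|xA\cap V|=1$.
\end{enumerate}
To see this, greedily split $I$ into at most $4w^2$ parts, within each of which the sets $x^{-1}V$ are pairwise disjoint. Within a part, the variables $|xA\cap V|$ are independent. If $|V|=w$, the probability that $u$ of them are at most $1$ is at most $(n(w+1)2^{-w})^u\le2^{-u}$. For any $V$, the value $1$ is $|V|$ times as likely as the value $0$, so the probability of at least $u$ ones and no zero is at most $(2w/(2w+1))^u$. Both bounds are $\exp(-\Omega(\log^3n))$, and there are only $\exp(O(\log^2n))$ pairs $(I,V)$. This proves the claim.

Fix such an $A$, and let $W$ meet every translate of $A$. Call $x$ \emph{special} if $|xA\cap W|=1$. Consider a slab of $m$ consecutive heights that contains at least $2D$ special elements, and order these by height. Let $I_1$ and $I_2$ be the smallest slabs containing the first $D$ and the last $D$ of them. By (i), each of the sets $R_j=\bigcap_{x\in I_j}xP$ contains fewer than $w$ points of $W$.

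Let $I_0$ be the slab running from the greatest height in $I_1$ to the least height in $I_2$. For $x\in I_0$ we have $xP\subseteq R_1\cup R_2$. So $I_0$ splits into at most $4w+1$ slabs on each of which $W\cap xP$ is a fixed set of size at most $2w$. By (ii), each of these contains fewer than $D$ special elements.

Thus every slab of $m$ consecutive heights has $O(wD)=O(\log^7n)$ special elements. Translating $W$ gives the same conclusion in every left coset of $L$. So $G$ has $O((n/h)\log^7n)$ special elements, which is fewer than $|A|$. Hence $A^{-1}$ is not a minimal complement for $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the chain from Lemma~\ref{lem:chain}, where we may assume that $c\le\eps$. Let $L$ be its first term of order at least $n^{1/2+c}$, and let $N$ be the preceding term. If $|L|\le n^{1/2+2\eps}$, then $L\setminus\{1\}$ is not a minimal complement, by \eqref{eq:subgroup}. Otherwise $[L:N]>n^\eps$, so $N$ is normal in $L$ with cyclic quotient. Proposition~\ref{prop:slab} then applies with $m=\lceil n^{1/2+c}/|N|\rceil$, for which $h\le2n^{1/2+c}$. In both cases $T(G)\le n^{1/2+2\eps}$, and $\eps$ was arbitrary.
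\end{proof}

\end{document}
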